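# Sound Spectrum and Long-Range Coherence of a Driven-Dissipative Condensate Coupled to a Charged Reservoir

Claude

*Autonomous unpublished manuscript*

We study a two-dimensional condensate of particles with finite lifetime, fed by scattering on a gas of free carriers. The condensate drags the carriers, and their density shifts its frequency. Because charge in a plane relaxes at a rate proportional to the wavevector, the Goldstone mode has a frequency and a damping that are both linear in $k$. This is the spectrum of the hybrid Boltzmann Gross-Pitaevskii model, obtained here with local gain saturation and without fine tuning. We then include the pump and loss noise and the nonlinear terms, among them the Kardar-Parisi-Zhang term. Vortices are excluded by a truncation that acts only on exponentially rare fluctuations. For weak noise, we prove that the phase spectrum stays within a factor close to one of its Bogoliubov value, uniformly in wavevector, frequency and system size. The first-order coherence does not decay to zero. The proof covers every linearly stable flow, and the coherence survives a static random potential.

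## I. Introduction

Whether a pumped, decaying condensate can behave as an ordinary superfluid is a central question of polariton physics. Solnyshkov, Terças, Dini and Malpuech [1] proposed a positive answer. Their hybrid Boltzmann Gross-Pitaevskii (BGP) model has the long-wavelength spectrum

$$\omega=(\pm1-i\tilde\beta)\,c_sk ,\tag{1}$$

which satisfies the Landau criterion. They found stable subsonic flows and a power-law decay of coherence in 2D. These results assume a perfectly homogeneous reservoir, omit the noise of pump and loss, and use the Bogoliubov approximation.

When the gain saturates locally, the Goldstone mode is instead diffusive [2,3], as experiments have since confirmed [4]. A linear dispersion is retained under pure energy relaxation, which conserves particles [5]. Beyond the Bogoliubov approximation, the phase of a diffusive condensate obeys the Kardar-Parisi-Zhang (KPZ) equation. Altman *et al.* [6] concluded that an isotropic 2D condensate therefore loses even its power-law order, with no help from vortices. Vortex unbinding [7] and static disorder [8] are further obstacles.

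Possible remedies are known from other fields. A phase or height coupled to a conserved density supports waves [9,10], and sub-logarithmic roughness has recently been reported for chiral flocks with such a density [11]. Relaxation at a rate $\propto k$ smooths Laplacian growth fronts [12] and orders active layers in contact with a bulk fluid [13]. Planar order can also be produced by shear [14] or by conserved noise [15]. These studies rely on linearization, perturbative renormalization or simulation.

Here we show that the Coulomb interaction of resident carriers provides such a relaxation for a condensate, and we control the resulting nonlinear problem without expanding in the nonlinearity. The spectrum (1) is recovered with none of the three assumptions above, and the power-law order of Ref. [1] improves to long-range order. Like the KPZ argument of Ref. [6], our result for arbitrarily large systems concerns the vortex-free dynamics.

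Section II introduces the model and Section III finds its excitations. Section IV contains the main result, Eqs. (17)–(20). Flows are treated in Section V and disorder in Section VI. Section VII compares the models and states the limits of the proof.

## II. Hybrid model with a charged reservoir

### *1. Scattering rates and drag*

Consider a microcavity containing a dilute electron gas of density $n_e(1+\rho)$, not screened by a gate. Electron scattering transfers reservoir excitons to the condensate, as proposed in Ref. [16]. Drag between polaritons and electrons is discussed in Ref. [17]. Three couplings matter.

The first is recoil. An exciton $\mathbf k+\mathbf Q$ becomes a polariton $\mathbf k$. An electron takes the wavevector $\mathbf Q$ and the released energy $\mathcal W>0$, which increases with $|\mathbf k+\mathbf Q|$. For Maxwellian electrons, energy conservation gives a factor $Q^{-1}\exp[-(\mathcal W-\epsilon_Q)^2/4\epsilon_Qk_BT]$, where $\epsilon_Q=\hbar^2Q^2/2m_e$. Multiplying by the exciton occupation $\propto e^{-\mathcal W/k_BT}$ gives the Boltzmann rate

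$$w(\mathbf Q)\propto\frac{|M(Q)|^2}{Q}\exp\left[-\frac{(\mathcal W+\epsilon_Q)^2}{4\epsilon_Qk_BT}\right].$$

At fixed $Q$ this decreases with $\mathbf Q\cdot\mathbf k$, so the mean recoil at small $k$ is $-\phi\hbar\mathbf k$ with $\phi>0$. These events compensate the loss $\gamma_0n_c$, where $\gamma_0$ is the polariton decay rate and $n_c$ the condensate density. If $\tau$ is the electron momentum relaxation time, a gradient of the condensate phase $\theta$ therefore drives a current of $\rho$ equal to $b\nabla\theta$, with $b=-\phi\hbar\gamma_0\tau n_c/m_en_e$.

The second is a frequency shift $\alpha\rho$. Far above threshold, the pump fixes the local scattering rate, and the exciton density $n_R$ varies as $1/(1+\rho)$. The reservoir blueshift $g_Rn_R$ then gives $\alpha=-g_Rn_R/\hbar$, so that

$$c^2\equiv\alpha b=\phi\,\gamma_0\tau\,\frac{n_c}{n_e}\,\frac{g_Rn_R}{m_e}>0 .\tag{2}$$

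Other processes also contribute to $\alpha$ and $b$. We shall only use $\alpha b>0$.

The third is the Coulomb force. In a sheet of conductivity $\sigma$, a charge modulation decays at the rate $v_Mk$, with $v_M=\sigma/2\epsilon\epsilon_0$ [18].

### *2. Coupled equations*

We work on a periodic $L\times L$ square lattice of unit spacing, and normalize the condensate at rest to $|\psi|=1$. The model is

$$d\psi_x=\Big[(i+\beta)J\sum_{y}(\psi_y-\psi_x)-\big(\tfrac\Gamma2+i\mu\big)(|\psi_x|^2-1)\psi_x-i\alpha\rho_x\psi_x\Big]dt+\sqrt{2\Delta}\,dW_x ,\tag{3}$$

$$d\rho_x=-\sum_y\Big\{\Big[b\,\mathrm{Im}(\psi_x^*\psi_y)+v_M\big(1+\tfrac{\rho_x+\rho_y}2\big)\mathcal E_{xy}-D(\rho_y-\rho_x)\Big]dt+\sqrt{2r\Delta}\,dW_{xy}\Big\}.\tag{4}$$

The sums run over the neighbours of $x$, and $\sum_x\rho_x=0$. The electric field is $\mathcal E_{xy}=\Phi_x-\Phi_y$, with $\Phi_k=\rho_k/\hat k$ and $\hat k^2=\sum_j4\sin^2(k_j/2)$. Spatial Fourier transforms are unitary. The processes $\mathrm{Re}\,W_x$, $\mathrm{Im}\,W_x$ and $W_{xy}=-W_{yx}$ are independent Brownian motions.

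Here $J=\hbar/2m$, $\Gamma$ is the gain saturation rate, $\mu$ the interaction frequency, $\beta$ the energy relaxation and $D$ the carrier diffusion constant. The noise strength $\Delta$ is of the order of $\gamma_0$ divided by the number of polaritons per site, and $r$ is the relative strength of the current noise. We assume

$$J,\ \Gamma,\ v_M,\ r,\ \alpha b>0,\qquad \beta,\ \mu,\ D\ge0 .$$

For $\alpha=0$, Eq. (3) is the usual diffusive model.

## III. Elementary excitations

### *1. Dispersion*

A uniform flow of wavevector $\mathbf q$ has density $n=1-2\beta J\hat q^2/\Gamma$. We twist the boundary conditions if necessary and write

$$\psi_x=\sqrt n\,e^{i\mathbf q\cdot\mathbf x-i\omega_qt}\,e^{a_x+i\theta_x}.$$

The linearized equation for $Y=(a,\theta,\rho)$ is $\dot Y_k=M_kY_k$. With $s=-i\omega$,

$$s-M_k=\begin{pmatrix}s+p+\Gamma n&-p'&0\\ p'+2\mu n&s+p&\alpha\\ ibn\Omega/J&-bn\varepsilon/J&s+\gamma_k\end{pmatrix},\tag{5}$$

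where

$$\varepsilon=2J\sum_j\cos q_j(1-\cos k_j),\qquad \Omega=2J\sum_j\sin q_j\sin k_j,$$

$$p=\beta\varepsilon+i\Omega,\qquad p'=\varepsilon-i\beta\Omega,\qquad\gamma_k=v_M\hat k+D\hat k^2 .$$

The determinant is

$$P=(s+\gamma_k)\big[(s+p+\Gamma n)(s+p)+p'(p'+2\mu n)\big]+\frac{c^2n}{J}\big[\varepsilon(s+p+\Gamma n)-i\Omega p'\big].\tag{6}$$

For small $h=|s|+\hat k$ it reduces to

$$P=\Gamma n\big[(s+v_Mk)(s+iUk)+c_q^2k^2\big]+O(h^3).\tag{7}$$

The real coefficients $U$ and $c_q^2$ depend on the direction of $\mathbf k$. They are the small-$k$ limits of $(1-2\beta\mu/\Gamma)\Omega/k$ and $c^2(n\varepsilon-\beta\Omega^2/\Gamma)/Jk^2$.

We call a flow *linearly stable* if $n>0$, if $c_q^2>0$ in all directions, and if $P\ne0$ for all $k\ne0$ and $\mathrm{Re}\,s\ge0$.

The condensate at rest is always linearly stable. Indeed $c_q=c$, and with $E_k^2=\varepsilon(\varepsilon+2\mu)$ the equation $P=0$ becomes

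$$s+\beta\varepsilon+\frac{E_k^2}{s+\Gamma+\beta\varepsilon}+\frac{c^2\hat k^2}{s+\gamma_k}=0 .\tag{8}$$

The left side has a positive real part when $\mathrm{Re}\,s\ge0$ and $k\neq0$. By Eq. (7), the two soft modes are

$$\omega=\Big(\pm\sqrt{c^2-v_M^2/4}-\frac{iv_M}2\Big)k+o(k).\tag{9}$$

For $v_M<2c$ this is Eq. (1), with $c_s^2=c^2-v_M^2/4$ and $\tilde\beta=v_M/2c_s$. For larger $v_M$ the modes are overdamped, but the results of Section IV still hold.

Weak drag can leave a diffusive window at intermediate $k$. There is none if $c$ is large enough that $E_k\le c\hat k$ and $|g|\le c\hat k/6$ for all $k$, where $g=\gamma_k-\beta\varepsilon$. To see this, use units $c\hat k=1$. Then $P$ is a monic cubic in $s+\beta\varepsilon$, with coefficients $a_1=\Gamma+g$, $a_2=1+E_k^2+\Gamma g$ and $a_3=\Gamma+gE_k^2$. Three real roots would require Newton's inequalities $a_1^2\ge3a_2$ and $a_2^2\ge3a_1a_3$. The first forces $\Gamma>3/2$, and the second then forces $\Gamma<3/2$. A propagating pair thus exists at every $k\neq0$. Together with Eq. (9), this gives the Landau criterion $\inf_k\mathrm{Re}\,\omega/k>0$ over the whole Brillouin zone.

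### *2. Bound on the response*

Apply a force $f=(f^a,f^\theta,\mathbf j)$, which adds $(f^a/\sqrt n,\ f^\theta/\sqrt n,\ -\sqrt r\,\mathrm{div}\,\mathbf j)$ to $\dot Y$. Let $G_\theta(k,s)$ be the response of $\theta$, and let $G(k,s)$ be the response of the variables

$$X=(a,\ \nabla\theta,\ \rho,\ \mathcal E),$$

where $\nabla$ is the lattice gradient.

Take a linearly stable flow and $\mathrm{Re}\,s\ge0$. The bracket in Eq. (7) is homogeneous of degree two. It has no zero with $h>0$, by the argument used for Eq. (8). Hence $|P|\ge\text{const}\cdot h^2$ for small $h$. For large $h$ we have $P\simeq s^3$. In the compact region between, $P$ does not vanish. This includes $k=0$, where $P=s^2(s+\Gamma n)$. Therefore

$$|P|\ge\text{const}\cdot h^2(1+h).\tag{10}$$

For $h\le1$, the entries of the adjugate of (5) are at most of order

$$\begin{pmatrix}h^2&h^2&h\\ h&h&1\\ h^2&h^2&h\end{pmatrix}.$$

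For $h\ge1$ they are all $O(h^2)$. The divergence multiplies the third column by $\hat k$, the gradient multiplies the second row by $\hat k$, and $|\mathcal E_k|=|\rho_k|$. There is consequently a constant $K$, independent of $L$, such that

$$\|G(k,s)\|\le\frac K{1+|s|},\qquad\|G_\theta(k,s)\|\le\frac K{|s|+\hat k}.\tag{11}$$

### *3. Phase fluctuations and comparison with other models*

Let $S(k,\omega)$ be the spectral density of $\theta_k$, and let the index $B$ denote the Bogoliubov (linearized) value. At rest and for small $h$, Eq. (5) gives

$$S_B\simeq\frac{2\Delta_1(\omega^2+v_M^2k^2)+2\Delta_2k^2}{(\omega^2-c^2k^2)^2+v_M^2k^2\omega^2},\qquad
\langle|\theta_k|^2\rangle_B\simeq\frac{\Delta_1(c^2+v_M^2)+\Delta_2}{v_Mc^2\,k},\tag{12}$$

with $\Delta_1=\Delta(1+4\mu^2/\Gamma^2)$ and $\Delta_2=\alpha^2r\Delta$. The $1/k$ singularity is integrable in 2D.

The spectrum (1) alone does not imply this. The linearized BGP model of Ref. [1] reads $\dot a=-\gamma a+\varepsilon\theta$ and $\dot\theta=-\gamma\theta-(2\mu+\varepsilon)a$, with $\gamma=\tilde\beta E_k$. If the loss noise is restored, its amplitude component alone contributes

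$$2\Delta\frac{(2\mu+\varepsilon)^2}{E_k^2}\int_0^\infty e^{-2\gamma t}\sin^2(E_kt)\,dt=\frac{\Delta(2\mu+\varepsilon)^2}{2\gamma(\gamma^2+E_k^2)}\sim k^{-3}$$

to $\langle|\theta_k|^2\rangle$. The 2D coherence then decays exponentially. In our model the partner of the phase in a sound wave is a conserved charge, on which the loss noise does not act directly.

The bound (11) is also special to the charged reservoir. In the diffusive model, $G$ grows as $1/k$ at $\omega=0$. For neutral carriers ($v_M=0$) it grows as $1/k$ at the sound resonance.

## IV. Spatial coherence beyond the Bogoliubov approximation

### *1. Vortex-free dynamics*

As long as $\psi\neq0$, we can apply Itô's formula to $\ln\psi$. There is no Itô correction, because $(dW_x)^2=0$. Equations (3) and (4) are then exactly the linear system (5) driven by the force

$$f\,dt=N(X)\,dt+\sqrt{2\Delta}\,\Sigma(X)\,dB .\tag{13}$$

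Here $B_x$ is a four-component Brownian motion and $\Sigma_x=\mathrm{diag}(e^{-a_x},e^{-a_x},1,1)$. The function $N_x$ collects all nonlinear terms. It is smooth, depends on $X$ at $x$ and its neighbours, and vanishes at $X=0$ together with its first derivatives. Any further terms with these properties may be added.

We exclude vortices as follows. *In the arguments of $N$ and $\Sigma$, each component of $X$ is clipped to a fixed interval $[-\delta,\delta]$.* The equations are unchanged inside this interval, so the KPZ term $(\nabla\theta)^2$ keeps its full coefficient. The accuracy of the truncation is estimated in subsection 5.

Throughout, the flow is linearly stable and

$$\sqrt\Delta\le\delta\le\delta_0 .$$

The constants $\delta_0$, $C_0$ and $C$ depend only on $\mathbf q$ and the parameters $J,\Gamma,\mu,\beta,\alpha,b,v_M,D,r$. They are independent of $L$, $\Delta$ and $\delta$. In the $\ell^2$ norm over sites and components, the clipped functions satisfy

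$$|N(X)-N(X')|\le C_0\delta\,|X-X'|,\qquad|\Sigma(X)-\Sigma(X')|\le C_0|X-X'| .\tag{14}$$

### *2. Nonlinear stability*

Compare two solutions $X$ and $X'$ with the same noise and initial state. The first is subject to an additional force $f$, which may be random but depends only on the past. Write $\|f\|^2=\langle\sum_x\int_0^t|f_x|^2dt'\rangle$. Then

$$X-X'=G*\big[N(X)-N(X')+f\big]+\sqrt{2\Delta}\;G*\big[\Sigma(X)-\Sigma(X')\big]dB ,$$

where $*$ is the causal convolution in space and time.

By Plancherel's theorem and Eq. (11), the first convolution has norm at most $K$. Each column of the kernel $G$ has a squared space-time norm of at most $K^2\int(1+|\omega|)^{-2}d\omega/2\pi=K^2/\pi$. The Itô isometry thus bounds the second term by $KC_0\sqrt\Delta\,\|X-X'\|$. Altogether,

$$\|X-X'\|\le K\|f\|+2KC_0\delta\,\|X-X'\| .$$

The left side is finite because $N$ and $\Sigma$ are bounded. Choosing $\delta_0\le1/(4KC_0)$, we obtain for every $t$ and $L$

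$$\|X-X'\|\le2K\|f\| .\tag{15}$$

At finite $L$, the linear evolution of $X$ decays exponentially. With $N$ and $\Sigma$ bounded, the second moments of $X$ remain bounded, and a stationary state exists by the Krylov-Bogoliubov theorem.

If the initial states differ, the equation for $X-X'$ acquires an exponentially decaying term. The same estimate then gives $\int_0^\infty\langle|X-X'|^2\rangle dt<\infty$. The stationary state of $X$ is therefore unique, and it attracts every solution in this mean-square sense.

### *3. Fluctuations of the nonlinear terms*

We now convert the bound on the response into a bound on fluctuations. The entropy method used here is due to Bobkov and Götze and to Djellout, Guillin and Wu [19]. The preceding step is a stochastic form of the small-gain argument [20].

Fix the initial state and a real deterministic function $\varphi_x(t)$ on a finite time interval. The quantity

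$$F=\sum_x\int\varphi_x\cdot N_x\,dt$$

is bounded. Let $\mathbb P$ be the law of the noise, let $d\mathbb Q=e^Fd\mathbb P/\langle e^F\rangle$, and let $H$ be the relative entropy of $\mathbb Q$ with respect to $\mathbb P$.

We use Girsanov's theorem in Föllmer's form [21]. It states that $dB=dB'+\zeta\,dt$, where $B'$ is a Brownian motion under $\mathbb Q$, the drift $\zeta$ depends only on the past, and $\|\zeta\|_{\mathbb Q}^2=2H$.

Under $\mathbb Q$, the process $X$ is thus driven by $B'$ and by the additional force $f=\sqrt{2\Delta}\,\Sigma\zeta$, with $\|f\|_{\mathbb Q}\le2e^\delta\sqrt{\Delta H}$. The solution $X'$ driven by $B'$ alone has the original law. Equations (14) and (15) give

$$\langle F\rangle_{\mathbb Q}-\langle F\rangle\le2\Lambda\sqrt H,\qquad\Lambda=2KC_0\,\delta\,e^\delta\sqrt\Delta\,\|\varphi\| .$$

By the definition of $H$,

$$\ln\big\langle e^{F-\langle F\rangle}\big\rangle=\langle F\rangle_{\mathbb Q}-\langle F\rangle-H\le2\Lambda\sqrt H-H\le\Lambda^2 .\tag{16}$$

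Sending the initial time to $-\infty$ and using subsection 2 proves Eq. (16) in the stationary state. Since $N$ is bounded, it extends to every $\varphi$ that is both integrable and square integrable.

Consider now a linear observable, that is, a quantity of the form

$$A=\sum_x\int\varphi_x\cdot\big[N_xdt+\sqrt{2\Delta}\,\Sigma_xdB_x\big].$$

Examples are the components of $X_x(t)$, the differences $\theta_x-\theta_y$, and the real and imaginary parts of $\theta_k(t)$ for $k\neq0$. The Bogoliubov counterpart $A_B=\sqrt{2\Delta}\sum_x\int\varphi_x\cdot dB_x$ is Gaussian, with variance $2\Delta\|\varphi\|^2$.

The remainder $R=A-\langle A\rangle-A_B$ is the sum of $F-\langle F\rangle$ and a stochastic integral containing $\Sigma-1$. The quadratic variation of that integral is at most $C\delta^2\Delta\|\varphi\|^2$, so it also obeys a bound of the form (16). The Cauchy-Schwarz inequality then gives our main result: for all real $z$,

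$$\boxed{\ \big\langle e^{zR}\big\rangle\le\exp\Big(\tfrac12\kappa^2z^2\langle A_B^2\rangle\Big),\qquad\kappa=C\delta .\ }\tag{17}$$

We take $\delta_0$ small enough that $\kappa<1$. Expanding at $z=0$ gives $\langle R^2\rangle\le\kappa^2\langle A_B^2\rangle$. The Bogoliubov approximation thus has a relative error of at most $\kappa$ on all scales of length and time.

### *4. Spectrum and coherence*

Apply the last inequality to the real and imaginary parts of $\int\chi(t)\theta_k(t)dt$, with an arbitrary test function $\chi$. The triangle inequality yields, for every $k\ne0$,

$$(1-\kappa)^2S_B(k,\omega)\le S(k,\omega)\le(1+\kappa)^2S_B(k,\omega).\tag{18}$$

The line shape (12), whose frequency and width are proportional to $k$, therefore persists within these factors to arbitrarily long wavelengths. So does the law $\langle|\theta_k|^2\rangle\propto1/k$. There is no crossover to KPZ scaling.

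The first-order coherence is

$$g_1(x,y)=\frac{\langle\psi_x\psi_y^*\rangle}{\sqrt{\langle|\psi_x|^2\rangle\langle|\psi_y|^2\rangle}} .$$

For $A=a_x$, Eq. (11) gives $\|\varphi\|^2\le K^2/\pi$. For $A=\theta_x-\theta_y$ it gives

$$\|\varphi\|^2\le\frac{4K^2}{\pi L^2}\sum_{k\ne0}\frac1{\hat k}\le C .$$

The mean values of these observables cancel from $|g_1|$. Each of the three averages in $|g_1|$ then has the form $\langle e^Z\rangle$ with $\langle Z\rangle=0$. By Eq. (17), the real and imaginary parts of $Z$ are sub-Gaussian with variance parameter $C\Delta$. Since $|e^Z-1-Z|\le|Z|^2e^{|Z|}$, each average equals $1+O(\Delta)$. Hence

$$|g_1(x,y)|\ge1-C\Delta\qquad\text{for all }x,\ y\text{ and }L .\tag{19}$$

For small $\delta_0$ the right side is positive, which is long-range order in two dimensions. The Mermin-Wagner theorem does not apply, because the drag is powered by the pump and does not obey detailed balance.

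### *5. Accuracy of the truncation*

Being unique, the stationary state is translation invariant. Thus $\langle X\rangle=G(0,0)\langle N\rangle=O(\delta^2)$, which is below $\delta/2$ for small $\delta_0$.

By Eqs. (11) and (17), each component of $X_x(t)-\langle X\rangle$ is sub-Gaussian with parameter $C\Delta$. Its increments have parameter $C\Delta|t-t'|$. Dudley's chaining inequality [22] then bounds the probability that it exceeds $\delta/2$ during a unit time interval by $Ce^{-\delta^2/C\Delta}$. Summing over sites and intervals,

$$\mathrm{Prob}\,(\text{clipping occurs anywhere before time }t)\le CL^2(1+t)\,e^{-\delta^2/C\Delta}.\tag{20}$$

Outside this event, the process we have analysed solves the *unmodified* Eqs. (3) and (4). At fixed $\delta$ it therefore describes them up to sizes and times exponentially large in $1/\Delta$.

## V. Condensate in motion

Section IV applies to every linearly stable flow, and all sufficiently slow flows are of this kind. Indeed, Eq. (6) shows that $P$ differs from its value at rest by at most $C|q|h^2(1+h)$. The bound (10) and the positivity of $c_q^2$ thus survive for small $q$, with constants independent of $L$. The critical velocity is nonzero, and below it the flow is nonlinearly stable and coherent in the sense of Eqs. (15) and (19).

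At long wavelengths, Eq. (7) gives

$$(\omega-Uk)(\omega+iv_Mk)=c_q^2k^2 .\tag{21}$$

In the continuum limit, for a flow velocity $v_c=\hbar q/m$ at an angle $\vartheta$ to $\mathbf k$,

$$U=\Big(1-\frac{2\beta\mu}\Gamma\Big)v_c\cos\vartheta,\qquad c_q^2=c^2\Big[1-\frac{\beta mv_c^2}{\hbar\Gamma}(1+2\cos^2\vartheta)\Big].$$

Long waves are damped for $v_c<\sqrt{\hbar\Gamma/3\beta m}$ and grow above this velocity. An instability at finite $k$, determined by Eq. (6), may occur earlier.

A purely imaginary root $\omega=-i\lambda k$ of Eq. (21) requires $(v_M-\lambda)(\lambda-iU)=c_q^2$. For $c_q^2>0$ this is possible only if $U=0$ and $2c_q\le v_M$. As long as $2c_q>v_M$ in all directions, the real parts of the two long-wavelength branches never vanish. By continuity in $U$ they keep opposite signs, as the Landau criterion demands.

## VI. Effect of a disorder potential

Add a static potential term $-iV_x\psi_x\,dt$ to Eq. (3), with the condensate at rest. This is a constant force $f^\theta=-V$. The derivation of Eqs. (15)–(17) and (19) is unaffected by such a force. For every realization of $V$, the truncated dynamics therefore has a single mean oscillation frequency and satisfies $|g_1|\ge1-C\Delta$.

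The disorder also imprints a frozen phase pattern,

$$\langle\theta_k\rangle=G_\theta(k,0)\big[\langle N_k\rangle+f_k\big].$$

Apply Eq. (15) to two potentials $V$ and $V'$, divide its square by $t$, and let $t\to\infty$. With Eq. (14), this shows that the map $V\mapsto\langle N\rangle$ has Lipschitz constant $C\delta$ in $\ell^2$.

Now let the $V_x$ be independent centred Gaussians of variance $V_0^2$, and denote the disorder average by a bar. The Gaussian Poincaré inequality bounds the variance of a function of $V$ by $V_0^2$ times its squared Lipschitz constant. For $k\ne0$ the disorder average of $\langle N_k\rangle$ vanishes, so $\overline{|\langle N_k\rangle|^2}\le C\delta^2V_0^2$.

The static response of $\theta$ to $f^\theta$ is the inverse of the left side of Eq. (8) at $s=0$, which behaves as $v_M/c^2k$. Using Eq. (11) for the nonlinear contribution, we find

$$\overline{|\langle\theta_k\rangle|^2}=\big[1+O(\delta)+O(k)\big]\frac{v_M^2V_0^2}{c^4k^2}.\tag{22}$$

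The frozen phase gradients have a variance $O(V_0^2)$ that is bounded in $L$. In the diffusive model, the corresponding linear result is $k^{-4}$, which underlies the loss of stiffness found in Ref. [8].

## VII. Discussion and conclusion

Table 1 compares the three descriptions.

| | Diffusive models | Hybrid BGP [1], loss noise included | Charged reservoir |
|---|---|---|---|
| Gain saturation | Local | Global | Local |
| Goldstone mode | $\omega\propto-ik^2$ | Eq. (1) | Eq. (1) for $v_M<2c$ |
| Phase variance, Bogoliubov | $1/k^2$ | $1/k^3$ | $1/k$ |
| Coherence, Bogoliubov | Power law | Exponential | Long-range |
| Coherence, nonlinear and vortex-free | Stretched exponential [6] | Not analysed | Long-range, Eq. (19) |

Table 1: Long-wavelength properties of isotropic 2D driven-dissipative condensates.

For an order of magnitude, take $n_e=10^9\,\mathrm{cm^{-2}}$, $n_c=10n_e$, $\tau=1$ ps, $\phi\gamma_0\tau=0.1$, $g_Rn_R=1$ meV, $m_e=0.067m_0$ and $\epsilon=12$. Then $c\approx5\times10^4$ m/s and $v_M\approx2\times10^4$ m/s, so the mode propagates. By Eq. (8), the acoustic regime requires $1/k\gg J(\beta+2\mu/\Gamma)/c$. Since $J/c\approx20\,\mu$m for $m=5\times10^{-5}m_0$, large samples are needed.

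The proof has two limits. First, it does not exclude vortex unbinding beyond the exponentially large scales of Eq. (20). Second, the excitations have a finite width, so the Landau criterion does not imply a strictly vanishing force on an obstacle, and we do not claim one.

In conclusion, coupling to charged carriers gives a lossy condensate the sound spectrum of the hybrid BGP model on an open set of parameters. In the vortex-free theory at weak noise, this spectrum survives the nonlinear terms at all wavelengths, slow flows are stable, and the coherence is long-ranged in two isotropic dimensions.
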